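\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\title[Counterexamples to geometric control at the boundary]{Counterexamples to geometric control for rough boundary observation and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric control condition is shown to imply neither boundary observability nor boundary stabilisation of the wave equation when the boundary coefficient is discontinuous. This disproves the boundary form of a conjecture of Burq and G\'erard. Examples are given on every smooth convex domain with positively curved boundary, in every dimension $d\geq2$. The coefficient has vanishing mean oscillation and is smooth away from two points.
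\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded convex domain whose boundary is smooth, with positive principal curvatures and outward normal $\nu$. Let $a\in L^\infty(\partial\Omega)$ be non-negative, and write
\[
\Box=\partial_t^2-\Delta,\qquad E(u,t)=\frac12\int_\Omega\big(|\partial_tu|^2+|\nabla u|^2\big)\,dx.
\]
The coefficient $a$ is said to \emph{observe} in time $T$ if there is a constant $C$ such that
\begin{equation}\label{obs}
E(u,0)\leq C\int_0^T\!\!\int_{\partial\Omega}a\,|\partial_\nu u|^2\,dS\,dt
\end{equation}
for all finite energy solutions of
\begin{equation}\label{dir}
\Box u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
For $a=1_\Gamma$, this is equivalent to exact controllability in $L^2\times H^{-1}$ by Dirichlet controls in $L^2((0,T)\times\Gamma)$; see \cite{Lions}. The coefficient is said to \emph{stabilise} if there are $C,c>0$ such that $E(u,t)\leq Ce^{-ct}E(u,0)$ for all finite energy solutions of
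\begin{equation}\label{damp}
\Box u=0\ \text{ in }\Omega,\qquad \partial_\nu u+a\,\partial_tu=0\ \text{ on }\partial\Omega.
\end{equation}

For regular coefficients these properties are decided by geometric optics. Bardos, Lebeau and Rauch \cite{BLR} proved that a continuous $a$ observes if every generalised ray of some fixed length meets $\{a>0\}$, and obtained a corresponding stabilisation theorem for smooth coefficients. Burq and G\'erard \cite{BG97} showed that, for continuous $a$, this \emph{geometric control condition} is also necessary for observability. In the present domains the generalised rays are the billiard trajectories and the geodesics of $\partial\Omega$. All of them are parametrised below by arc length.

Much less is known for coefficients that are only bounded. For interior damping on a closed manifold, Burq and G\'erard \cite{BG20} introduced a generalised condition, namely a uniform lower bound for the averages of the damping over thin tubes around geodesic segments. They proved that it is necessary for stabilisation and conjectured that it is sufficient. On the two-dimensional torus this has been confirmed for polygonal dampings \cite{BG20} and, by Jaye and Sethi \cite{JS}, for dampings in $H^{1/2}\cap L^\infty$. Interior observation from measurable subsets of space-time, where further obstructions arise, is studied in \cite{HX,NX}.

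The same question can be asked in the original setting of \cite{BLR,BG97}. In geometric optics, a reflection at angle $\theta$ to the normal contributes to the right side of \eqref{obs} in proportion to $\cos\theta$. The boundary counterpart of the generalised condition is therefore the existence of $T_0,c>0$ such that
\begin{equation}\label{gcc}
\sum_j a(x_j)\cos\theta_j\geq c
\end{equation}
along every billiard trajectory of length $T_0$, where the $x_j$ are its vertices and the $\theta_j$ the angles of incidence. By the \emph{boundary form of the Burq--G\'erard conjecture} is meant the assertion that \eqref{gcc} forces $a$ to observe in some time, or to stabilise. Asking for \eqref{gcc} only on almost every trajectory, or on average over tubes of trajectories, weakens the hypothesis. A counterexample under \eqref{gcc} thus refutes those versions as well.

In \S\ref{sec:obs} a coefficient $0\leq a\leq1$ is constructed, on every domain $\Omega$ as above, which satisfies \eqref{gcc} with $T_0=4\operatorname{diam}\Omega$ and does not observe in any time (Theorem \ref{thm:obs}). It is smooth away from two points and belongs to $VMO$ and to every $W^{s,p}(\partial\Omega)$ with $sp<d-1$. Since $sp>d-1$ implies continuity, this range is optimal up to the endpoint. The indicator of the closed set $\{a=1\}$ is also a counterexample. In \S\ref{sec:stab} it is shown that the same coefficients do not stabilise (Theorem \ref{thm:stab}). The interior conjecture on closed manifolds is not settled here: the argument relies on the fact that a transversally reflected ray sees the boundary only at isolated times.

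The construction rests on a sign. Two Weyl operators may commute although their product is \emph{minus} the Weyl operator of the sum. The positions of a beam at three successive reflections can then satisfy congruences that no ray satisfies. This sign is familiar from the phase space versions \cite{ABSRG,MP} of Mermin's argument against hidden variables \cite{Mermin}, and the profiles used below are variants of the grid states of \cite{GKP}. The beams themselves come from the classical paraxial approximation \cite{BB,Ralston}.

\section{Counterexamples to boundary observability}\label{sec:obs}
Put $n=d-1$ and write $x=(y,z)\in\R^n\times\R$. After a similarity, $\Omega$ has diameter one and contains $P_0=(0,0)$ and $P_1=(0,1)$ in its boundary. Then $\Omega\subset\{0<z<1\}$. For small $r_0>0$, the part of $\partial\Omega$ over $|y|<r_0$ consists of two graphs
\[
G_0:\ z=\psi_0(y),\qquad G_1:\ z=1-\psi_1(y).
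\]
Here $\psi_j\in C_c^\infty(\R^n)$, $0\leq\psi_j\leq1/8$, and $\psi_j(y)=\frac12K_jy\cdot y+O(|y|^3)$ with $K_j$ symmetric. Subscripts on $P_j,G_j,\psi_j,K_j$, and on $\eta_j$ and $b_j$ below, are read modulo two.

\begin{lemma}\label{lem:ray}
There exist $\tau\geq1$ and $\eta_0,\eta_1\in\R^n$ such that
\begin{equation}\label{eta}
\eta_0\cdot\eta_1=-1,\qquad (K_j-I)\eta_{j+1}=-\tau\eta_j.
\end{equation}
If a billiard trajectory has successive vertices on $G_{j+1},G_j,G_{j+1}$, with coordinates $y,y',y''$, then
\begin{equation}\label{law}
\big|\eta_{j+1}\cdot(y+y'')-2\tau\eta_j\cdot y'\big|\leq C\big(|y|+|y'|+|y''|\big)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $A_j=K_j-I$. The distance between the points of $G_0$ and $G_1$ with coordinates $y$ and $y'$ is a smooth function with expansion
\begin{equation}\label{dist}
1-\tfrac12\big(A_0y\cdot y+2y\cdot y'+A_1y'\cdot y'\big)+O(|y|^3+|y'|^3).
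\end{equation}
This distance is at most one, so the quadratic form in brackets is non-negative. Hence $A_0$ is positive definite and, taking $y=-A_0^{-1}y'$, $A_1\geq A_0^{-1}$. The matrix $A_0A_1$ is similar to $A_0^{1/2}A_1A_0^{1/2}\geq I$, and so has a real eigenvector $\eta_0$ with eigenvalue $\tau^2\geq1$. Set $\eta_1=-\tau^{-1}A_1\eta_0$. Then $\eta_0\cdot\eta_1<0$, and \eqref{eta} holds after rescaling.

The law of reflection says that the sum of the two chord lengths is stationary in $y'$. By \eqref{dist}, this gives $y+y''+2A_jy'=O((|y|+|y'|+|y''|)^2)$. Take the scalar product with $\eta_{j+1}$.
\end{proof}

\subsubsection*{Weyl operators}
Let $Y$ denote the variable in $\R^n$ and let $D=-i\nabla_Y$. The transverse profile of a beam after $j$ reflections will be described by the unitary operators
\[
V_0=I,\qquad V_j=e^{-iK_jY\cdot Y}e^{i\Delta_Y/2}\,V_{j-1}\quad(j\geq1)
\]
on $L^2(\R^n)$, which preserve the Schwartz space $\Sch$. The operators $Y_j=V_j^*YV_j$ and $D_j=V_j^*DV_j$ satisfy
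\[
Y_j=Y_{j-1}+D_{j-1},\qquad D_j=D_{j-1}-2K_jY_j
\]
on $\Sch$. Thus $Y_{j+1}+Y_{j-1}=-2(K_j-I)Y_j$. By \eqref{eta}, the operators $X_j=\eta_j\cdot Y_j$ obey
\[
X_0=\eta_0\cdot Y,\qquad X_1=\eta_1\cdot(Y+D),\qquad X_{j+1}+X_{j-1}=2\tau X_j.
\]
For $\zeta=(\alpha,\beta)\in\R^2$ let $W(\zeta)=\exp i(\alpha X_0+\beta X_1)$, that is,
\[
(W(\zeta)f)(Y)=e^{i(\alpha\eta_0+\beta\eta_1)\cdot(Y+\beta\eta_1/2)}f(Y+\beta\eta_1).
\]
With $\sigma(\zeta,\zeta')=\alpha\beta'-\alpha'\beta$, direct calculation gives
\begin{equation}\label{weyl}
W(\zeta)W(\zeta')=e^{i\sigma(\zeta,\zeta')/2}W(\zeta+\zeta')=e^{i\sigma(\zeta,\zeta')}W(\zeta')W(\zeta).
\end{equation}
As $|\zeta|\to\infty$, either the translation or the modulation in $W(\zeta)$ tends to infinity, so $W(\zeta)\to0$ weakly.

Define $e_0=(1,0)$, $e_1=(0,1)$ and $e_{j+1}=2\tau e_j-e_{j-1}$. The recurrence for $X_j$ shows that
\begin{equation}\label{heis}
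V_j^*e^{it\eta_j\cdot Y}V_j=W(te_j),\qquad t\in\R.
\end{equation}
Moreover $\sigma(e_l,e_{l+1})=1$ for all $l$. Since $\tau\geq1$, the recurrence makes $\sigma(e_l,e_j)$ strictly increasing in $j\geq l$. Hence
\begin{equation}\label{indep}
\sigma(e_l,e_j)>0,\qquad 0\leq l<j.
\end{equation}

\begin{lemma}\label{lem:grid}
Let $f_r,f_r'\in\R^2$ satisfy $\sigma(f_r,f_r')>0$ for $1\leq r\leq q$, and let $\delta>0$. Then there are numbers $t_r>0$ and a function $\varphi\in\Sch$ with $\|\varphi\|_2=1$ such that, for each $r$,
\begin{gather*}
\|W(t_rf_r)\varphi-\varphi\|_2<\delta,\qquad\|W(t_rf_r')\varphi-\varphi\|_2<\delta,\\
\|W(t_r(f_r+f_r'))\varphi+\varphi\|_2<2\delta.
\end{gather*}
\end{lemma}
\begin{proof}
The numbers $t_r$ will be chosen so that $t_r^2\sigma(f_r,f_r')$ is an odd multiple of $2\pi$. By \eqref{weyl}, $W(t_rf_r)$ and $W(t_rf_r')$ then commute, and their product is $-W(t_r(f_r+f_r'))$. The third inequality therefore follows from the first two, which are proved by induction on $q$. For $q=0$ any unit vector in $\Sch$ will do.

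Suppose that $\varphi$ and $t_1,\dots,t_{q-1}$ have been found. Let $\mathcal Z$ be the set of vectors $t_rf_r,t_rf_r'$ with $r<q$, and write $f=f_q$, $f'=f_q'$. By Dirichlet's theorem on simultaneous approximation, there is a sequence $t\to\infty$ along which
\begin{equation}\label{dirichlet}
e^{it\sigma(\zeta,f)}\to1,\qquad e^{it\sigma(\zeta,f')}\to1,\qquad\zeta\in\mathcal Z.
\end{equation}
The gaps between consecutive numbers $(2\pi(2h+1)/\sigma(f,f'))^{1/2}$, $h\in\mathbb N$, tend to zero. The sequence may thus be taken to consist of such numbers.

Fix an integer $N>2/\delta^2$ and put
\[
M_t=\frac1N\sum_{h,h'=0}^{N-1}W(tf)^hW(tf')^{h'}.
\]
Since $f,f'$ are linearly independent and $W(\zeta)\to0$ weakly, the vectors $W(tf)^hW(tf')^{h'}g$ with distinct $(h,h')$ are asymptotically orthogonal for each fixed $g\in L^2$. In particular $\|M_tg\|_2\to\|g\|_2$. The sum for $(W(tf)-I)M_t\varphi$ telescopes to $2N$ terms, so
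\[
\|(W(tf)-I)M_t\varphi\|_2^2\to2/N<\delta^2.
\]
The same holds for $f'$. If $\zeta\in\mathcal Z$, then \eqref{weyl} and \eqref{dirichlet} show that $W(\zeta)M_t-M_tW(\zeta)\to0$ in norm. Consequently
\[
\|(W(\zeta)-I)M_t\varphi\|_2\to\|(W(\zeta)-I)\varphi\|_2<\delta.
\]
For large $t$ in the sequence, take $t_q=t$ and replace $\varphi$ by $M_t\varphi/\|M_t\varphi\|_2$.
\end{proof}

The next result produces sets which carry almost all of the profile at each of $J$ reflections, but on which the linearised law of reflection has no non-zero solution.

\begin{proposition}\label{prop:holes}
Let $J\in\mathbb N$ and $\varepsilon>0$. There exist $\varphi\in\Sch$ with $\|\varphi\|_2=1$ and functions $b_0,b_1\in C_c^\infty(\R^n\setminus\{0\})$ with values in $[0,1]$ such that:
\begin{itemize}
\item[(i)] $\int(1-b_j)|V_j\varphi|^2\,dY\leq\varepsilon$ for $1\leq j\leq J$.
\item[(ii)] If $Y,Y''\in\{0\}\cup\supp b_{j+1}$ and $Y'\in\{0\}\cup\supp b_j$ are not all zero, then
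\[
\eta_{j+1}\cdot(Y+Y'')\neq2\tau\eta_j\cdot Y'.
\]
\item[(iii)] $\|b_j\|_{BMO}\leq\varepsilon$, and $|B(0,r)\cap\supp b_j|\leq\varepsilon r^n$ for all $r>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider triples $(l,j,l')$ in $\{1,\dots,J\}$ with $l\leq l'$ and $l\equiv l'\not\equiv j\pmod 2$. Call such a triple \emph{resonant} if $e_l+e_{l'}=2\tau e_j$. By \eqref{indep}, a resonant triple has $l<l'$ and $\sigma(e_l,e_{l'})>0$. Let $q$ be the number of resonant triples.

Fix a small $\gamma>0$ and a smooth $\Lambda:\R\to[0,1]$ with $|\Lambda'|\leq\gamma$, equal to zero on $[-1,\infty)$ and to one on some half-line $(-\infty,-M]$. Put $\beta(w)=\Lambda(\log|w|)$ for $w$ in $\mathbb C$ or $\R^n$, with $\beta(0)=1$. This function is smooth, equals one for $|w|\leq e^{-M}$ and is supported in $|w|\leq1/e$.

Apply Lemma \ref{lem:grid} to the pairs $(e_l,e_{l'})$ of the resonant triples. Form lists $\mathcal C_1,\dots,\mathcal C_J$ as follows: the $r$th resonant triple $(l,j,l')$ adds $(t_r,1)$ to $\mathcal C_l$ and to $\mathcal C_{l'}$, and adds $(2\tau t_r,-1)$ to $\mathcal C_j$. Define
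\[
g_j(\xi)=\beta(\xi/R)\prod_{(t,\kappa)\in\mathcal C_j}\beta(e^{it\xi}-\kappa),\qquad\xi\in\R.
\]
By \eqref{heis} and Chebyshev's inequality, each $(t,\kappa)\in\mathcal C_j$ satisfies
\[
\int\big(1-\beta(e^{it\eta_j\cdot Y}-\kappa)\big)|V_j\varphi|^2\,dY\leq e^{2M}\|W(te_j)\varphi-\kappa\varphi\|_2^2\leq4e^{2M}\delta^2.
\]
Choosing $\delta$ small and then $R$ large therefore gives
\begin{equation}\label{mass}
\int\big(1-g_j(\eta_j\cdot Y)\big)|V_j\varphi|^2\,dY<\varepsilon,\qquad1\leq j\leq J.
\end{equation}
Suppose that $(l,j,l')$ is the $r$th resonant triple, and that $\xi,\xi',\xi''$ lie in the supports of $g_l,g_j,g_{l'}$ respectively. The unimodular numbers $e^{it_r\xi}$, $e^{it_r\xi''}$ and $-e^{-2i\tau t_r\xi'}$ are each within $1/e$ of $1$. Their product is within $3/e<2$ of $1$, so it is not $-1$. Hence
\begin{equation}\label{nosol}
\xi+\xi''\neq2\tau\xi'.
\end{equation}

The remaining triples are dealt with by a translation. Let $\mathcal V$ be the finite set consisting of the vectors $e_l+e_{l'}-2\tau e_j$ for non-resonant triples, together with
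\[
e_l,\qquad e_l+e_{l'},\qquad e_l-e_j,\qquad e_l-2\tau e_j\qquad(1\leq l,l',j\leq J,\ l\neq j).
\]
By \eqref{indep}, $0\notin\mathcal V$. Given $R_1>(2+2\tau)R$, there is thus $\zeta_*\in\R^2$ with $|\sigma(v,\zeta_*)|\geq R_1$ for all $v\in\mathcal V$. Put $\mu_j=\sigma(e_j,\zeta_*)$ and replace $\varphi$ by $W(\zeta_*)\varphi$. By \eqref{weyl} and \eqref{heis}, this multiplies the characteristic function of $\eta_j\cdot Y$ under $|V_j\varphi|^2dY$ by $e^{it\mu_j}$. So \eqref{mass} now holds with $g_j(\eta_j\cdot Y-\mu_j)$ in place of $g_j(\eta_j\cdot Y)$. Define
\[
b_j(Y)=\beta(Y/R_2)\sum_{\substack{1\leq l\leq J\\ l\equiv j\ (\mathrm{mod}\ 2)}}g_l(\eta_j\cdot Y-\mu_l).
\]
The terms of this sum are supported in the slabs $|\eta_j\cdot Y-\mu_l|\leq R$, which are disjoint and do not contain $0$. For large $R_2$, property (i) holds.

In (ii), each non-zero point has a scalar product with its vector $\eta$ of the form $\mu_l+\xi$, where $\xi\in\supp g_l$. If all three points are non-zero and their indices form a resonant triple, then the $\mu$'s cancel and \eqref{nosol} applies. In every other case the $\mu$'s contribute at least $R_1$ in modulus to $\eta_{j+1}\cdot(Y+Y'')-2\tau\eta_j\cdot Y'$, and the $\xi$'s contribute at most $(2+2\tau)R$.

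A slab misses $B(0,r)$ unless $r|\eta_j|\geq R_1-R$, so it meets $B(0,r)$ in measure at most $C_nr^nR/(R_1-R)$. Taking $R_1$ large gives the second part of (iii). Finally, $\log|Y|$, and the functions $\log|\xi|$ and $\log|e^{i\xi}\pm1|$ composed with non-constant affine forms, lie in $BMO(\R^n)$ with norms bounded in terms of $n$ alone. Every factor in $b_j$ therefore has $BMO$ norm at most $C_n\gamma$. The factors take values in $[0,1]$, whence $\|b_j\|_{BMO}\leq C_nJ(q+2)\gamma$. As $q$ does not depend on $\gamma$, the first part of (iii) follows by taking $\gamma$ small at the outset.
\end{proof}

\subsubsection*{Reflected beams}
For a pair $b=(b_0,b_1)$ of functions in $C_c^\infty(\R^n)$ and large $k$, let $b^{[k]}$ be the smooth function on $\partial\Omega$ which equals $b_j(\sqrt k\,y)$ on $G_j$ and vanishes elsewhere. The second of the following approximate solutions is needed only in \S\ref{sec:stab}.

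\begin{proposition}\label{prop:beam}
Let $J\in\mathbb N$, $\Sigma=(0,J)\times\partial\Omega$ and $\varphi\in\Sch$ with $\|\varphi\|_2=1$. For large $k$ there are smooth functions $w^D,w^N$ on $[0,J]\times\overline\Omega$ with $w^D=0$ and $\partial_\nu w^N=0$ on $\Sigma$, such that as $k\to\infty$:
\begin{itemize}
\item[(i)] Each $w\in\{w^D,w^N\}$ has initial data in $C_c^\infty(\Omega)$ and satisfies
\[
E(w,0)\to1,\qquad\|\Box w\|_{L^2((0,J)\times\Omega)}=O(k^{-1/2}).
\]
\item[(ii)] For any pair $b$ as above, both $\int_\Sigma(1-b^{[k]})|\partial_\nu w^D|^2$ and $\int_\Sigma(1-b^{[k]})|\partial_tw^N|^2$ converge to
\[
4\sum_{j=1}^J\int(1-b_j)|V_j\varphi|^2\,dY.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Set $\varphi_0^k=\varphi$ and, inductively,
\[
\Phi_j(s,\cdot)=e^{is\Delta_Y/2}\varphi_j^k,\qquad\varphi_{j+1}^k(Y)=e^{-2ik\psi_{j+1}(Y/\sqrt k)}\Phi_j(1,Y).
\]
The function $k\psi_j(Y/\sqrt k)$ and each of its derivatives is $O(1+|Y|^2)$, uniformly in $k\geq1$. Hence $\Phi_0,\dots,\Phi_J$ are bounded in $C^\infty([0,1];\Sch)$. Also $2k\psi_j(Y/\sqrt k)\to K_jY\cdot Y$ pointwise, so $\varphi_j^k\to V_j\varphi$ in $L^2$.

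Choose $\chi\in C_c^\infty((\frac14,\frac34))$ with $\|\chi\|_2=1$, and $\omega\in C_c^\infty(\{|y|<r_0\})$ equal to one near $0$. Let $z_j=z$ for even $j$ and $z_j=1-z$ for odd $j$. For $0\leq j\leq J$ define
\[
w_j=k^{n/4-1}e^{ik(j+z_j-t)}\chi(j+z_j-t)\,\Phi_j(z_j,\sqrt k\,y)\,\omega(y).
\]
Since $2i\partial_s\Phi_j+\Delta_Y\Phi_j=0$,
\[
\Box w_j=-k^{n/4-1}e^{ik(j+z_j-t)}\big(2\chi'\partial_s\Phi_j+\chi\partial_s^2\Phi_j\big)\omega
\]
up to terms containing a derivative of $\omega$, which are $O(k^{-\infty})$. Thus $\|\Box w_j\|_{L^2}=O(k^{-1})$. Only $w_0$ has non-zero initial data. These data are compactly supported in $\Omega$, and $E(w_0,0)\to\|\chi\|_2^2\|\varphi\|_2^2=1$.

On $G_j$ one has $z_j=\psi_j(y)$ and $z_{j-1}=1-\psi_j(y)$. For $0\leq t\leq J$, the support of $\chi$ shows that $w_0$ vanishes near $G_0$ and $w_J$ vanishes near $G_{J+1}$. The other boundary values come in pairs: for $1\leq j\leq J$, the traces of $w_{j-1}$ and $w_j$ on $G_j$ are supported in the time interval $(j-\frac78,j-\frac18)$. Put
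\[
F_j(t,y)=k^{n/4-1}e^{ik(j-t)}\chi(j-t)\,e^{ik\psi_j(y)}\varphi_j^k(\sqrt k\,y)\,\omega(y).
\]
Write $O_\Sch(k^{-h})$ for a function $k^{n/4-h}e^{-ikt}A_k(t,\sqrt k\,y)$, supported over $\supp\omega$, with $A_k$ bounded in $C^\infty([0,J];\Sch)$. The derivatives of order $l$ of such a function are $O(k^{l-h})$ in $L^2(\Sigma)$. On $G_j$,
\[
\partial_\nu=(1+|\nabla\psi_j|^2)^{-1/2}(\nabla\psi_j\cdot\nabla_y-\partial_{z_j}),\qquad\partial_{z_{j-1}}=-\partial_{z_j}.
\]
As functions of $Y=\sqrt k\,y$, both $k\psi_j$ and $\sqrt k\,\nabla_y\psi_j$ have uniformly polynomially bounded derivatives. Taylor's formula and the definition of $\varphi_j^k$ therefore give, on $G_j$,
\begin{equation}\label{traces}
\begin{aligned}
w_{j-1}&=F_j+O_\Sch(k^{-2}),&\partial_\nu w_{j-1}&=ikF_j+O_\Sch(k^{-1}),\\
w_j&=F_j+O_\Sch(k^{-2}),&\partial_\nu w_j&=-ikF_j+O_\Sch(k^{-1}).
\end{aligned}
\end{equation}
Both time derivatives equal $-ikF_j+O_\Sch(k^{-1})$.

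Let $v^D=\sum_j(-1)^jw_j$ and $v^N=\sum_jw_j$. By \eqref{traces}, $v^D|_\Sigma=O_\Sch(k^{-2})$ and $\partial_\nu v^N|_\Sigma=O_\Sch(k^{-1})$. Extend these two boundary functions to be constant along normals near $\partial\Omega$. With $\varrho$ the distance to $\partial\Omega$ and $\vartheta\in C_c^\infty(\R)$ equal to one near $0$, define
\[
w^D=v^D-\vartheta(k\varrho)\,v^D|_\Sigma,\qquad w^N=v^N+\varrho\,\vartheta(k\varrho)\,\partial_\nu v^N|_\Sigma.
\]
The boundary conditions now hold exactly. The corrections vanish for $t<1/8$ and are supported in a layer of width $O(1/k)$, so their norms in $H^2((0,J)\times\Omega)$ are $O(k^{-1/2})$. This proves (i).

The corrections do not alter $\partial_\nu v^D$ or $\partial_tv^N$ on $\Sigma$. At the $j$th reflection each of these equals $\pm2ikF_j+O_\Sch(k^{-1})$. The substitution $Y=\sqrt k\,y$ and the convergence $\varphi_j^k\to V_j\varphi$ yield (ii).
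\end{proof}

\subsubsection*{The counterexample}
For each $m\geq1$, let $\varphi^m$ and $b^m=(b_0^m,b_1^m)$ be given by Proposition \ref{prop:holes} with $J=m$ and $\varepsilon=2^{-m}$. For a sequence $k_m\to\infty$, define
\begin{equation}\label{defa}
a=1-\sum_{m=1}^\infty(b^m)^{[k_m]},\qquad\Gamma=\{a=1\}.
\end{equation}
A statement will be said to hold for \emph{rapidly increasing} $(k_m)$ if it holds whenever each $k_m$ exceeds a bound depending on $\Omega$, $m$ and $k_1,\dots,k_{m-1}$. Finitely many such statements can be satisfied at once.

\begin{proposition}\label{prop:a}
For rapidly increasing $(k_m)$, the function \eqref{defa} takes values in $[0,1]$ and has the following properties.
\begin{itemize}
\item[(i)] It is smooth on $\partial\Omega\setminus\{P_0,P_1\}$, belongs to $VMO(\partial\Omega)$, and belongs to $W^{s,p}(\partial\Omega)$ whenever $s\geq0$, $1\leq p<\infty$ and $sp<d-1$. The set $\Gamma$ is closed, contains $P_0$ and $P_1$, and has density one at these points.
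\item[(ii)] Both $a$ and $1_\Gamma$ satisfy \eqref{gcc} with $T_0=4$.
\item[(iii)] Every generalised ray of length $4$ meets the interior of $\Gamma$, unless it runs along the diameter $P_0P_1$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $0<d_m<R_m$ with $\supp b_j^m\subset\{d_m\leq|Y|\leq R_m\}$, and put $\rho_m=R_m/\sqrt{k_m}$. Require that $\rho_m\to0$ and $\sqrt{k_m}\,\rho_{m+1}<d_m$. The supports $Z_m$ of the terms in \eqref{defa} are then disjoint and accumulate only at $P_0$ and $P_1$. It follows that $0\leq a\leq1$, that $a$ is smooth elsewhere, and that $\Gamma$ is closed and contains $P_0,P_1$.

(i) Let $M_m=(1+R_m)^n(1+\|b_0^m\|_{C^n}+\|b_1^m\|_{C^n})$. If $sp<n$, scaling gives
\[
\|(b^m)^{[k_m]}\|_{W^{s,p}}\leq C_{s,p}\,M_m\,k_m^{(s-n/p)/2}.
\]
Provided that $k_m\geq(2^mM_m)^m$, these norms are summable for every such pair $(s,p)$. The $BMO(\partial\Omega)$ norm of the $m$th term is bounded by a constant times the sum of $2^{-m}$ and its $L^1$ norm. The series in \eqref{defa} thus converges in $BMO$, and its terms are smooth, so $a\in VMO$. By Proposition \ref{prop:holes}(iii), $Z_m$ has measure at most $C2^{-m}r^n$ within distance $r$ of $P_j$. For fixed $m$ this measure is zero when $r$ is small. Hence $\Gamma$ has density one at $P_j$.

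(ii) and (iii) Let $Z=\{P_0,P_1\}\cup\bigcup_mZ_m$. This set is closed, and its complement lies in the interior of $\Gamma$. The main point is the following claim:
\begin{itemize}
\item[$(*)$] \emph{The diameter $P_0P_1$ is the only billiard trajectory with three successive vertices in $Z$ that alternate between $G_0$ and $G_1$.}
\end{itemize}
By compactness, the two sides in Proposition \ref{prop:holes}(ii) for $b^m$ differ by at least some $\delta_m>0$. Suppose that three vertices as in $(*)$, with coordinates $y,y',y''$, do not all belong to $\{P_0,P_1\}$. Let $m$ be the least index such that $Z_m$ contains one of them. Put $Y=\sqrt{k_m}\,y$ if the first vertex is in $Z_m$, and $Y=0$ otherwise; define $Y'$ and $Y''$ in the same way. All three coordinates have modulus at most $\rho_m$, and those of vertices outside $Z_m$ have modulus at most $\rho_{m+1}$. By \eqref{law},
\[
\delta_m\leq\big|\eta_{j+1}\cdot(Y+Y'')-2\tau\eta_j\cdot Y'\big|\leq C\Big(\frac{R_m^2}{\sqrt{k_m}}+\frac{\sqrt{k_m}\,R_{m+1}}{\sqrt{k_{m+1}}}\Big).
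\]
This is impossible for rapidly increasing $(k_m)$, which proves $(*)$.

Comparison with inscribed and circumscribed tangent balls gives $C_1\geq1$ such that a chord of length $\ell$, meeting the normal at either end at angle $\theta$, satisfies
\begin{equation}\label{chord}
\ell/C_1\leq\cos\theta\leq C_1\ell.
\end{equation}
Take $C_1$ to bound the principal curvatures also. Let $\rho=1/(10C_1^2)$, and take $k_1$ so large that $Z\subset B(P_0,\rho)\cup B(P_1,\rho)$.

Inequality \eqref{gcc} is clear for the diameter, so consider any other billiard trajectory $x(t)$, $0\leq t\leq4$. Its complete chords fill a time interval of length $L\geq2$. Call such a chord \emph{dark} if both of its ends lie in $Z$, and let $\lambda$ be the total length of the complete chords that are not dark. By \eqref{chord},
\[
\sum_{x_j\notin Z}\cos\theta_j\geq\frac{\lambda}{2C_1}.
\]
It is therefore enough to prove that $\lambda\geq\rho$. Assume that $\lambda<\rho$.

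Suppose first that a dark chord joins the two balls. It has an adjacent complete chord, whose length is at least $(1-2\rho)/C_1^2>2\rho$ by \eqref{chord}. That chord must then also be dark and join the two balls, contrary to $(*)$.

Every dark chord thus lies in one of the balls. Since the other chords have total length less than $\rho$, all complete chords lie in a single ball $B(P,2\rho)$, where $P$ is $P_0$ or $P_1$. On these chords the quantity $(x(t)-P)\cdot\dot x(t)$ is bounded by $2\rho$ and increases at unit rate. At a vertex it jumps by at most $4\rho\cos\theta\leq4\rho C_1\ell$, where $\ell$ is the length of the next chord. Hence $L\leq4\rho+4\rho C_1L$, which contradicts $L\geq2$.

Finally, along a geodesic of $\partial\Omega$ inside $B(P,\rho)$, the same quantity is bounded by $\rho$ and increases at a rate of at least $1-C_1\rho$. No geodesic of length $4$ can therefore remain in $Z$.
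\end{proof}

One standard estimate is needed \cite{LLT,Lions}. If $\Box v=f\in L^1(0,T;L^2(\Omega))$ and $v$ has zero initial data and zero Dirichlet boundary values, then
\begin{equation}\label{hidden}
\|\partial_\nu v\|_{L^2((0,T)\times\partial\Omega)}\leq C_T\|f\|_{L^1(0,T;L^2(\Omega))}.
\end{equation}

\begin{theorem}\label{thm:obs}
Let $\Omega\subset\R^d$, $d\geq2$, be a smooth bounded convex domain with positive principal curvatures, normalised as above. For rapidly increasing $(k_m)$, the coefficient $a$ and the closed set $\Gamma$ in \eqref{defa} have all the properties in Proposition \ref{prop:a}, but neither $a$ nor $1_\Gamma$ observes in any time. In particular, there is no time in which the wave equation is exactly controllable from $\Gamma$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:beam} with $J=m$, $\varphi=\varphi^m$ and $k=k_m$. Let $u_m$ be the solution of \eqref{dir} with the same initial data as $w^D$. By \eqref{hidden}, applied to $u_m-w^D$,
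\[
\|\partial_\nu u_m-\partial_\nu w^D\|_{L^2((0,m)\times\partial\Omega)}\leq C_m\,k_m^{-1/2},
\]
where $C_m$ does not depend on $k_m$. Propositions \ref{prop:holes}(i) and \ref{prop:beam} show that, if $k_m$ is large enough, then $E(u_m,0)\geq1/2$ and
\[
\int_0^m\!\!\int_{\partial\Omega}\big(1-(b^m)^{[k_m]}\big)|\partial_\nu u_m|^2\,dS\,dt\leq5m2^{-m}.
\]
Now $1_\Gamma\leq a\leq1-(b^m)^{[k_m]}$ for every $m$. For any fixed $T$, the right side of \eqref{obs} therefore tends to zero along $(u_m)$, for both $a$ and $1_\Gamma$, while the left side does not.
\end{proof}

\section{Counterexamples to boundary stabilisation}\label{sec:stab}
For any non-negative $a\in L^\infty(\partial\Omega)$, problem \eqref{damp} is solved by a $C_0$-semigroup on $H^1(\Omega)\times L^2(\Omega)$. Initial data in $C_c^\infty(\Omega)$ belong to the domain of its generator. They give solutions in $C^1([0,\infty);H^1)\cap C^2([0,\infty);L^2)$, for which Green's formula yields
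\begin{equation}\label{diss}
E(u,0)-E(u,T)=\int_0^T\!\!\int_{\partial\Omega}a\,|\partial_tu|^2\,dS\,dt.
\end{equation}
The loss of energy can be estimated by comparison with an undamped wave, as in Haraux's argument \cite{Haraux}. It is important here that the constants do not depend on $a$.

\begin{lemma}\label{lem:energy}
Let $w$ be smooth on $[0,T]\times\overline\Omega$, with $\partial_\nu w=0$ on the boundary and initial data in $C_c^\infty(\Omega)$. If $u$ solves \eqref{damp} with the same initial data, then
\[
E(u,0)-E(u,T)\leq2\int_0^T\!\!\int_{\partial\Omega}a\,|\partial_tw|^2\,dS\,dt+4\|\Box w\|_{L^1(0,T;L^2(\Omega))}^2.
\]
\end{lemma}
\begin{proof}
Denote the integral on the right by $I$ and the norm of $\Box w$ by $F$. Let $v=u-w$ and $H=\sup_{0\leq t\leq T}E(v,t)$. Then $\Box v=-\Box w$ and $\partial_\nu v=-a\,\partial_tu$. Moreover,
\[
2\operatorname{Re}\big(\partial_tu\,\overline{\partial_tv}\big)=|\partial_tu|^2+|\partial_tv|^2-|\partial_tw|^2\geq|\partial_tu|^2-|\partial_tw|^2.
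\]
For $0\leq t\leq T$, the energy identity for $v$ therefore gives
\[
E(v,t)+\frac12\int_0^t\!\!\int_{\partial\Omega}a\,|\partial_tu|^2\leq\frac I2+F\sqrt{2H}\leq\frac I2+F^2+\frac H2.
\]
Taking the supremum over $t$ shows that $H\leq I+2F^2$. Substitute this bound, set $t=T$ and use \eqref{diss}.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $\Omega$ be as in Theorem \ref{thm:obs}. For rapidly increasing $(k_m)$, the coefficients $a$ and $1_\Gamma$ in \eqref{defa} satisfy \eqref{gcc}, but neither of them stabilises. More precisely, for either coefficient and every $T>0$,
\[
\sup\frac{E(u,T)}{E(u,0)}=1,
\]
where the supremum is over the solutions of \eqref{damp} with $0<E(u,0)<\infty$.
\end{theorem}
\begin{proof}
Let $w^N$ be given by Proposition \ref{prop:beam} with $J=m$, $\varphi=\varphi^m$ and $k=k_m$. If $k_m$ is large enough, then $E(w^N,0)\geq1/2$,
\[
\|\Box w^N\|_{L^1(0,m;L^2(\Omega))}^2\leq2^{-m},\qquad\int_0^m\!\!\int_{\partial\Omega}\big(1-(b^m)^{[k_m]}\big)|\partial_tw^N|^2\,dS\,dt\leq5m2^{-m}.
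\]
These requirements do not involve the other terms of the sequence $(k_m)$. Let $u_m$ solve \eqref{damp}, with coefficient $a$ or $1_\Gamma$, and with the initial data of $w^N$. Both coefficients are bounded above by $1-(b^m)^{[k_m]}$. Since the energy is non-increasing, Lemma \ref{lem:energy} gives
\[
0\leq E(u_m,0)-E(u_m,T)\leq(10m+4)2^{-m},\qquad m\geq T.
\]
As $E(u_m,0)\geq1/2$, it follows that $E(u_m,T)/E(u_m,0)\to1$. Condition \eqref{gcc} holds by Proposition \ref{prop:a}.
\end{proof}

\end{document}
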